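# Guarded determinants and fractional kernel exponents for graph homomorphism

Claude

*Autonomous unpublished manuscript*

**Abstract.** Piecyk, Pieterse, Rzążewski and Wahlström conjectured that the optimal kernel exponent of List $H$-Coloring, parameterized by vertex cover, is an explicit integer $d^*(H)$. We disprove this, assuming $\mathsf{NP}\not\subseteq\mathsf{coNP/poly}$. We construct a graph with $d^*(H)=3$ whose optimal exponent is exactly $7/2$, with or without lists. The kernel extends the determinant method of Haviv and Rabinovich. We also show that the error in the conjectured exponent can be arbitrarily close to 1, which is the most possible.

## 1. The problem and the results

Fix a simple graph $H$. In **List $H$-Coloring** we are given a graph $G$ with lists $L(v)\subseteq V(H)$. We ask for an edge-preserving map $\varphi:V(G)\to V(H)$ with $\varphi(v)\in L(v)$ for all $v$. In **$H$-Coloring** every list is $V(H)$. The parameter is the size $k$ of a given vertex cover $X$ of $G$.

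Call a set or tuple of vertices of $H$ *covered* if it has a common neighbor. The following two invariants come from [8].

* A *co-matching* of order $c$ consists of vertices $p_1,\dots,p_c,q_1,\dots,q_c$ such that $p_i$ is adjacent to $q_j$ exactly when $i\ne j$. We call $\{p_1,\dots,p_c\}$ *irredundant*, and $q_i$ a *witness* for $p_i$. The largest order is $c^*(H)$. An inclusion-minimal set with no common neighbor in a given list is irredundant.
* A *mix* of tuples $t,t'\in V(H)^d$ is obtained from $t$ by replacing $t_i$ with $t_i'$ on some set of indices. It is *nontrivial* if that set is nonempty. A *lower bound structure* of order $d$ consists of such $t,t'$ and a set $\Lambda\subseteq V(H)$, where every nontrivial mix has a common neighbor in $\Lambda$, the tuple $t$ has none, and each pair $t_i,t_i'$ has incomparable neighborhoods. The largest order is $d^*(H)$. The entries of $t$ necessarily form an irredundant set.

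### Previous results

Kernel lower bounds below assume $\mathsf{NP}\not\subseteq\mathsf{coNP/poly}$.

For $H=K_q$ with $q\ge3$, the optimal exponent is $q-1$ (Jansen and Kratsch [6], Jansen and Pieterse [7]). Berkman and Haviv [1] gave combinatorial and linear-algebraic kernels for $H$-Coloring that are nearly tight for many other targets.

The best general results I know for the list problem are due to Piecyk, Pieterse, Rzążewski and Wahlström [8]:

* $c^*-1\le d^*\le c^*$, and there is a kernel with $O(k^{c^*})$ vertices and edges.
* In the NP-hard cases there is no kernel of size $O(k^{d^*-\varepsilon})$.
* If $d^*<c^*$, the upper exponent improves to $c^*-2^{1-c^*}$.

Using polynomials, they showed that $d^*(H)$ is the optimal exponent for several classes of graphs. **They conjectured that this holds for every $H$.** I know of no later resolution, although I cite the literature from memory.

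### New results

**Theorem 1.** There is a graph $H$ with $c^*(H)=4$ and $d^*(H)=3$ for which both $H$-Coloring and List $H$-Coloring

1. have kernels with $O(k^{7/2})$ vertices and edges, hence of bit-size $O(k^{7/2}\log k)$;
2. have no kernel of bit-size $O(k^{7/2-\varepsilon})$ for any $\varepsilon>0$, unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$.

For this graph, the bounds of [8] only place the exponent of the list problem between $3$ and $31/8$.

**Theorem 2.** For every odd prime $m$ there is a graph $H$ with $c^*(H)=m^2+5$ and $d^*(H)=m^2+4$ for which neither problem has a kernel of bit-size $O(k^{d^*(H)+1-1/m-\varepsilon})$ for any $\varepsilon>0$, unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$.

Thus no integer-valued invariant gives the optimal exponent, and no bound $d^*(H)+1-\delta$ with fixed $\delta>0$ holds for all $H$. Some complexity assumption is necessary, since $\mathsf P=\mathsf{NP}$ gives constant-size kernels. For kernels that return a subgraph of the input, both lower bounds hold unconditionally, even for the number of vertices.

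### The method

Haviv and Rabinovich [5], building on [7], encode colors as vectors with first entry 1. A determinant of degree $c-1$ then tests whether $c$ colors are distinct. Their main polynomial is a product of two determinants, where the second only needs to be meaningful when the first is nonzero.

We use another *constraint of the instance* as such a guard, and we let the encoding depend on the color of one guard vertex. This yields linear independence for pairs of constraints, and hence a half-integer exponent.

Fractional exponents for general constraint languages were found by Brakensiek, Guruswami, Jansen, Lagerkvist and Wahlström [3]. I borrow their link between a hexagon with a missing edge and $C_4$-free graphs. The additional difficulty here is to realize such behavior in a graph while keeping $d^*(H)$ below the resulting exponent.

## 2. The guarded determinant kernel

Let $c=c^*(H)\ge2$. A *palette* is a partition of $V(H)$ into $c$ classes. A $c$-tuple is *rainbow* if it has an entry in each class. Encode the classes by the zero vector and the unit vectors of $\mathbb F_2^{c-1}$, and put
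$$\Delta(\xi_1,\dots,\xi_c)=\det\begin{pmatrix}1&\cdots&1\\ \xi_1&\cdots&\xi_c\end{pmatrix}.$$
On the codes of a tuple, $\Delta$ equals 1 if the tuple is rainbow and 0 otherwise. Expansion along the first row writes $\Delta$ as a sum of $c$ minors, each omitting one column.

**Lemma 3.** Let $t,t'\in V(H)^c$. If $t$ is rainbow, then so is some nontrivial mix of $t,t'$.

*Proof.* Sum $\Delta$ over the $2^c$ mixes. Each minor ignores one index, so its contributions cancel in pairs. The sum is therefore 0, while $t$ contributes 1. ∎

Call $H$ **guarded** if every irredundant $c$-set has an ordering $t=(t_1,\dots,t_c)$ with the following property. Whenever $(g,t_2,\dots,t_c)$ is covered, there is a palette in which $t$ is rainbow and

$$\text{no rainbow tuple }y\text{ has both }y\text{ and }(g,y_2,\dots,y_c)\text{ covered.}\tag{G}$$

**Theorem 4.** If $H$ is guarded, then $d^*(H)=c-1$, and both problems have kernels with $O(k^{c-1/2})$ vertices and edges.

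*Proof.* Suppose $t,t'$ belong to a lower bound structure of order $c$, ordered as in the definition of guardedness. Take the palette for $g=t_1'$. Lemma 3 gives a nontrivial rainbow mix $y$. Both $y$ and $(g,y_2,\dots,y_c)$ are nontrivial mixes, hence covered. This contradicts (G), so $d^*(H)=c-1$.

**Algorithm.** A *constraint* is a pair $(e,\Lambda)$, where $e$ is a possibly empty tuple of distinct vertices of $X$, all adjacent to some vertex outside $X$ with list $\Lambda$. Keep all constraints of length less than $c$. There are $O(k^{c-1})$ of these.

Give each $v\in X$ a vector $\xi_v$ of $c-1$ indeterminates. For a $c$-tuple $e$, write
$$\Delta_e=\Delta(\xi_{e_1},\dots,\xi_{e_c}),\qquad e^v=(v,e_2,\dots,e_c).$$
For each list $\Lambda$ separately, process its constraints of length $c$ in any order, starting from $F=\emptyset$. Discard $e$ if some $v\in X$ satisfies
$$e^v\in F\quad\text{and}\quad \Delta_e\in\operatorname{span}_{\mathbb F_2}\{\Delta_f: f\in F,\ f^v\in F\}.\tag{1}$$
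Otherwise keep $e$ and add it to $F$.

Output $G[X]$ together with, for each kept constraint, one outside vertex realizing it and the edges from that vertex to the tuple. Lists are unchanged. Gaussian elimination tests (1) in polynomial time.

**Size.** By the expansion into minors, all the $\Delta_e$ lie in a space of dimension at most $k^{c-1}$. Let $F_v$ consist of those $e\in F$ for which $e^v$ was added to $F$ before $e$. By (1), the polynomial of each member of $F_v$ lies outside the span of those of the earlier members. Hence $|F_v|\le k^{c-1}$.

For $\rho\in X^{c-1}$, let $n_\rho$ count the tuples of $F$ ending in $\rho$. Counting pairs with the same ending gives
$$\sum_\rho\binom{n_\rho}{2}=\sum_{v\in X}|F_v|\le k^c.$$
So $\sum_{n_\rho\ge1}(n_\rho-1)^2\le2k^c$, and Cauchy–Schwarz gives $|F|\le k^{c-1}+\sqrt2\,k^{c-1/2}$. There are only constantly many lists.

**Correctness.** The output is a subgraph of $G$, so it is colorable if $G$ is. Conversely, let $\varphi$ color the output. Suppose that, in $G$, the map $\varphi|_X$ does not extend to some outside vertex with list $\Lambda$.

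Choose a minimal set $S$ of its neighbors such that $\varphi(S)$ has no common neighbor in $\Lambda$. Then $\varphi$ is injective on $S$ and $\varphi(S)$ is irredundant. All shorter constraints were kept, so $|S|=c$. Order $S$ as $e$ so that $t=\varphi(e)$ is the ordering given by guardedness.

The constraint $(e,\Lambda)$ was discarded, so (1) holds for some $v$. Put $g=\varphi(v)$. Since $e^v$ was kept, $(g,t_2,\dots,t_c)$ is covered. Take the corresponding palette, and substitute the code of $\varphi(a)$ for each $\xi_a$. Then $\Delta_e$ becomes 1. By (G), every polynomial in the spanning set of (1) becomes 0. This is a contradiction. ∎

## 3. From set systems to target graphs

Consider a set $P$ of at least two *points* and a family of subsets, called *cells*, whose union is $P$. Let $H_0$ be the bipartite incidence graph. We attach gadgets to $H_0$, in the style of the replacement method of Hell and Nešetřil, so that our lower bounds need no lists.

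Let $J$ have vertices $0,\dots,3M$, edges between integers differing by 1 or 2, and the extra edge $\{0,3M\}$. For every relation $\rho\subseteq P^3$ and every $i\in\{1,2,3\}$, reserve a pair of *ports* $\{a_{\rho,i},\,3M-a_{\rho,i}\}$. Take $M\ge3$ large enough that all ports can be chosen at pairwise distance at least 5.

For every $\rho$ and every $(p_1,p_2,p_3)\in\rho$, add a new copy of $J$ to $H_0$, and join each $p_i$ to its two ports reserved for $(\rho,i)$. Call the resulting graph $H$ the *completion* of the set system.

**Lemma 5.**

(a) A vertex outside $H_0$ has at most one neighbor in $H_0$, and that neighbor is a point. In particular, a set of points is covered exactly when it lies in a cell.

(b) Every co-matching of order at least 4 has points on one side and cells on the other.

(c) For every $\rho\subseteq P^3$ there is a constant-size gadget with three terminals, whose $H$-colorings induce exactly the triples of $\rho$ on the terminals.

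*Proof.* Part (a) is immediate. By the spacing of the ports, every cycle of length at most 4 lies in $H_0$ or in one copy of $J$. In the latter case it avoids the extra edge.

(b) Any two $p_i$ are opposite vertices of a 4-cycle, and each $q_j$ lies on such a cycle. So the co-matching lies in $H_0$ or in one copy of $J$. In $J$, opposite vertices of a 4-cycle differ by 1 or 3. Three integers cannot have pairwise odd differences, so the co-matching lies in the bipartite graph $H_0$.

(c) We first determine the endomorphisms of $J$. Without the extra edge, every proper 3-coloring has period 3. Hence $J$ is not 3-colorable.

Deleting any vertex makes $J$ 3-colorable. Indeed, color the at most two remaining intervals periodically. At most two edges join them, and each rules out only one of the three cyclic shifts of the second coloring.

Every endomorphism is therefore surjective, and so is an automorphism. It preserves the extra edge, which is the only edge in no triangle. After composing with the reflection if necessary, it fixes $0$ and $3M$. It then fixes 1 and 2, whose degrees differ, and inductively all vertices. So every endomorphism preserves each port pair.

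The gadget is a copy of $J$ with terminal $i$ joined to the ports for $(\rho,i)$. Since $J$ is connected and each of its vertices lies in a triangle, every homomorphism $J\to H$ maps into a single copy of $J$. In that copy, the ports for $(\rho,i)$ have a common neighbor only if the copy was added for a triple $(p_1,p_2,p_3)$ of $\rho$. Their unique common neighbor is then $p_i$. Conversely, every triple of $\rho$ is attained using its own copy. ∎

We will use (b) as follows. Suppose $c\ge4$ and there is exactly one irredundant $c$-set $x$ of points. Subsets of irredundant sets are irredundant, so $c^*(H)=c$. Every other irredundant $c$-set consists of one witness for each point of $x$.

## 4. A lower bound

We use the following published result, which builds on work of Dell and van Melkebeek.

**Composition theorem [2].** Let $\gamma>1$ be real. Suppose a polynomial-time algorithm maps any $T$ strings of common length $n$ to an instance of a parameterized problem with parameter at most $T^{1/\gamma+o(1)}n^{O(1)}$. Suppose this instance is positive exactly when some input string encodes a satisfiable formula. Then the problem has no kernel of bit-size $O(k^{\gamma-\varepsilon})$ for any $\varepsilon>0$, unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$.

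An *$m$-design* on $[r]$ is a family of *blocks* $B\subseteq[r]$ such that each index lies in exactly $m-1$ blocks and any two indices share at most one block. Put
$$D_i=\{0,\infty\}\cup\{B:i\in B\}.$$
Let $R\subseteq D_1\times\dots\times D_r$ consist of all tuples except

* those with exactly one nonzero entry, which equals $\infty$;
* those with exactly two nonzero entries, which equal the same block.

**Proposition 6.** Let $c\ge r$, and put $D_i=\{0,1\}$ for $r<i\le c$. Suppose there are maps $\pi_i:D_i\to P$ such that, for all $a\in R\times\{0,1\}^{c-r}$,
$$\{\pi_1(a_1),\dots,\pi_c(a_c)\}\text{ lies in a cell}\iff a\ne0.\tag{2}$$
Then, for the completion $H$, the problem $H$-Coloring has no kernel of bit-size $O(k^{c-1/m-\varepsilon})$ unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$. The same holds for List $H$-Coloring.

*Proof.* Put $\gamma=c-1/m$. Let $\mathbb F$ be a finite field of characteristic 2, and let $N=|\mathbb F|^m$. Take disjoint copies $V_1,\dots,V_c$ of $\mathbb F^m$, with union $V$. For $i\le r$, name the coordinates of $v\in V_i$ as $v[*]$ and $v[B]$ for the blocks $B\ni i$. On $V_1\times\dots\times V_c$ define
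$$\Phi(e)=\sum_{i\le r}e_i[*]+\sum_B\ \sum_{\substack{i,j\in B\\ i<j}}e_i[B]\,e_j[B].$$
Let $K$ be its zero set. Solving for $e_1[*]$ shows that $|K|=N^c/|\mathbb F|=N^\gamma$.

**Isolating one tuple.** For $e\in K$, give each $v\in V_i$ a label in $D_i$. The label is 0 if $v=e_i$. For $v\ne e_i$:

* if $i>r$, the label is 1;
* if $i\le r$ and replacing $e_i$ by $v$ gives a tuple outside $K$, the label is $\infty$;
* otherwise, the label is the first block $B\ni i$ with $v[B]\ne e_i[B]$.

Such a block exists in the last case, since otherwise $\Phi=0$ would force $v=e_i$. Let $\varphi_e(v)$ be the image of the label under $\pi_i$. We claim that, for all $e,f\in K$,
$$\varphi_e(f)\text{ is covered}\iff f\ne e.\tag{3}$$

By (2), it suffices to show that the first $r$ labels of $f$ form a tuple of $R$. If just one of them is nonzero, it is not $\infty$, because $f\in K$.

Suppose exactly two are nonzero, at $i$ and $j$, and both equal $B$. Then $\Phi$ vanishes on the four tuples obtained from $e$ by substituting neither, one, or both of $f_i,f_j$. Only one monomial of $\Phi$ involves both indices, so the alternating sum of these four values is
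$$(f_i[B]-e_i[B])(f_j[B]-e_j[B])\ne0.$$
This contradiction proves (3).

**Composition.** Given $T$ binary strings of length $n$, choose the smallest $\mathbb F$ with $|K|\ge T$. Then $N=O(T^{1/\gamma})$. Index the strings as $\sigma_f$ for $f\in K$, with repetitions if necessary.

Create $2n$ copies of $V$, called *banks* $(j,b)$ for $j\in[n]$ and $b\in\{0,1\}$. Whenever $\sigma_f[j]\ne b$, add a *test vertex* adjacent to the $c$ entries of $f$ in bank $(j,b)$.

Fix a point $p_0$. Consider a Boolean circuit whose inputs are a tuple $e$, a string $\sigma\in\{0,1\}^n$ and a truth assignment. It checks that $e\in K$ and that the assignment satisfies the formula encoded by $\sigma$. For each $j$, it prescribes the coloring $\varphi_e$ on bank $(j,\sigma[j])$ and the constant coloring $p_0$ on bank $(j,1-\sigma[j])$. It does this by outputting one indicator bit for each pair of a bank vertex and a point.Each label takes constantly many field operations. So such a circuit, with fan-in at most 2 and size $N(n\log N)^{O(1)}$, can be built in polynomial time.

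Represent its wires by vertices, using two fixed points as truth values. The Boolean domain restrictions, gates, acceptance condition, and implications "if this bit is true, this bank vertex has color $p$" are all relations of arity at most 3 on $P$. Enforce them using Lemma 5(c), padding with fresh terminals where necessary. The vertices other than the tests form a vertex cover of size $N(n\log N)^{O(1)}$.

Fix an accepted circuit input. All tests on constant banks can be colored. By (3), the tests on bank $(j,\sigma[j])$ can all be colored exactly when that bank has no test for $e$, that is, when $\sigma_e[j]=\sigma[j]$. Hence the graph is $H$-colorable exactly when some $\sigma_e$ is satisfiable. The composition theorem applies. ∎

**Unconditional version.** Use one bank, a test for every $f\in K$, and a circuit forcing the bank to be colored by some $\varphi_e$ with $e\in K$. By (3), this graph is not colorable, but deleting any test makes it colorable. A kernel returning a subgraph must therefore keep all $N^\gamma\ge k^{\gamma-o(1)}$ test vertices.

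## 5. Proof of Theorem 1

Take ten points: the digits $0,\dots,5$, arranged cyclically as a hexagon, and the letters $u,U,w,W$. Writing sets as strings, take twelve cells:
$$\begin{array}{llllll}
12uw&234uw&450uw&501Uw&123Uw&345Uw\\
012uW&234uW&450uW&501UW&123UW&345UW.
\end{array}$$
The first cell deliberately omits 0. Let $H$ be the completion.

### The lower bound

Use the 2-design on $\{1,2\}$ with one block $B$. Let $\pi_1$ send $(0,B,\infty)$ to $(0,2,4)$, and let $\pi_2$ send it to $(1,5,3)$. The six tuples of $R$ become the six edges of the hexagon. Let $\pi_3$ send $(0,1)$ to $(u,U)$, and let $\pi_4$ send it to $(w,W)$.

A hexagon edge together with one of $u,U$ and one of $w,W$ always lies in a cell, with the single exception $01uw$. So (2) holds, and Proposition 6 gives the exponent $4-1/2$.

### The irredundant sets

Let $S$ be an irredundant set of four points. Each of its triples lies in a cell. So $S$ contains at most one of $u,U$ and at most one of $w,W$. Three digits in $S$ would have to be consecutive, and then the middle one would have no witness. Thus $S$ has two digits and two letters.

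The witnesses for the letters show that the two digits lie together in a cell containing $u$, and also in a cell containing $U$. The former has only one odd digit and the latter only one even digit. So the two digits have different parities and are consecutive.

Let $b$ be the odd digit of $S$ if $u\in S$, and the even digit if $U\in S$. Exactly one cell contains $b$ and the two letters of $S$. This cell must be the witness for the other digit. But it contains both hexagon neighbors of $b$ unless it is $12uw$. Hence $S=01uw$.

This set is irredundant, and its witnesses are unique. By Lemma 5, $c^*(H)=4$ and there are exactly two irredundant 4-sets. Order them as
$$t^P=(0,1,u,w),\qquad t^Q=(12uw,\ 450uw,\ 501Uw,\ 012uW).$$

### The palettes

We show that $H$ is guarded. The last three entries of $t^P$ have the unique common neighbor $12uw$. So for $t^P$ we must handle $g\in\{1,2,u,w\}$. The last three entries of $t^Q$ have the unique common neighbor 0. So for $t^Q$ we must handle the five cells containing 0 and the ports attached to 0.

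Each row below specifies three classes of a palette. The fourth class is the rest of $V(H)$. The first three rows are for $t^P$, and the last three are for $t^Q$.

| $g$ | $C_1$ | $C_2$ | $C_3$ | $z$ | $h$ |
|---|---|---|---|---|---|
| $1$ | $0,\ 5$ | $u$ | $w$ | $450uw$ | $4$ |
| $2$ | $0$ | $4,\ u$ | $w$ | $450uw$ | $5$ |
| $w$ | $0$ | $1,\ 2$ | $u$ | $012uW$ | $W$ |
| $450uW$ | $12uw$ | $501Uw$ | $012uW,\ 501UW,\ 123UW$ | $1$ | $123Uw$ |
| $450uw$ | $12uw,\ 123Uw$ | $501Uw,\ 501UW$ | $012uW$ | $1$ | $123UW$ |
| $012uW$ | $12uw,\ 234uw,\ 123Uw$ | $450uw$ | $501Uw$ | $w$ | $345Uw$ |

In each row the relevant tuple is rainbow. The following facts about $H_0$ can be read directly from the twelve cells:

1. Every triple in $C_1\times C_2\times C_3$ has $z$ as its unique common neighbor.
2. The only neighbor of $z$ outside $C_1\cup C_2\cup C_3$ is $h$.
3. The vertices $g$ and $h$ have no common neighbor. In particular, $g$ is not adjacent to $z$.

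The permutation $(1\ u)(4\ U)$ preserves the family of cells and both irredundant sets. It supplies rows with the same properties for $g=u$, $g=501UW$ and $g=501Uw$. If $g$ is a port attached to 0, use the last row. The only neighbor of this port in $H_0$ is 0, so fact 3 still holds for common neighbors in $H_0$.

To verify (G), let $y$ be rainbow and covered in $H$. By Lemma 5(a) and fact 1, its common neighbor is $z$. By fact 2, its entry $h'$ in the fourth class is either $h$ or a port attached to $z$.

Suppose $(g,y_2,y_3,y_4)$ has a common neighbor $z'$. At least two of $y_2,y_3,y_4$ are distinct vertices of $H_0$, so $z'\in V(H_0)$.

* If $y_1=h'$, then $z'=z$ by fact 1.
* If $y_1\ne h'$ and $h'$ is a port, then $z'=z$ by Lemma 5(a).
* If $y_1\ne h'$ and $h'=h$, then $z'$ is adjacent to both $g$ and $h$.

Each case contradicts fact 3. So $H$ is guarded, and Theorem 4 gives $d^*(H)=3$ and the kernel with $O(k^{7/2})$ vertices and edges. ∎

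## 6. Proof of Theorem 2

Let $r=m^2$ and $c=r+5$. Identify $[r]$ with $\mathbb F_m^2$, and take as blocks the lines of slopes $1,\dots,m-1$. This is an $m$-design with $m(m-1)<r$ blocks. This use of an affine plane follows a construction of Erdős, Gyárfás and Łuczak [4]. Let $D_i$ and $R$ be as in Section 4.

### The set system

Points are pairs (type, value). Type $i\in[r]$ has values in $D_i$. Five further types $\alpha_0,\alpha_1,\beta_1,\beta_2,\beta_3$ have values in $\{0,1\}$.

For $y\in R$, $b\in\{0,1\}^3$ and $s\in\{0,1\}$, let $d$ be the majority bit of $b$. Form a cell $Q(y,b,s)$, of *direction* $d$, consisting of

* all points $(i,y_i)$ and $(\beta_j,b_j)$;
* both points of type $\alpha_d$;
* the point $(\alpha_{1-d},s)$.

Finally, delete $(\alpha_0,0)$ from the single cell $Q(0,001,0)$. Let $H$ be the completion.

A *transversal* is a set with one point of each type. Let $x$ be the transversal with value 1 at type $\beta_3$ and value 0 elsewhere. Write $x_\tau$ for its point of type $\tau$.

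Among transversals whose first $r$ values form a tuple of $R$, exactly $x$ lies in no cell. So (2) holds, after interchanging the two values of type $\beta_3$. Proposition 6 gives the exponent $c-1/m$. It remains to compute $c^*$ and $d^*$.

### The value of $c^*$

The set $x$ is irredundant. Indeed, changing any one value, to a block if the type is in $[r]$, gives a transversal lying in a cell.

Let $S$ be any irredundant $c$-set of points. Any four of its points lie in a cell. So $S$ repeats at most one type, which must be $\alpha_0$ or $\alpha_1$.

Suppose $S$ repeats $\alpha_d$. Then it misses exactly one type. The witness for any point of a type other than $\alpha_d$ has direction $d$. The witness for $(\alpha_d,1)$ has direction $1-d$. Compare the latter with the witness for a point of type in $[r]$. Both contain all $\beta$-points of $S$, but their majorities differ. Hence $S$ has exactly two $\beta$-points, with different values. The witness for the one of value $d$ then has two $\beta$-values equal to $1-d$. So it has direction $1-d$, a contradiction.

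Thus $S$ is a transversal. Let $d$ be the majority of its $\beta$-values. The witness for its point of type $\alpha_d$ has direction $d$ but omits a point of that type. It must be the modified cell, which forces $S=x$. By Lemma 5, $c^*(H)=c$.

For $j\in[r]$, the cells containing $x\setminus\{x_j\}$ are
$$(x\setminus\{x_j\})\cup\{(j,B),(\alpha_0,1)\},\qquad B\ni j.\tag{4}$$
For $\beta\in\{\beta_1,\beta_2\}$, the only cell containing $x\setminus\{x_\beta\}$ is
$$(x\setminus\{x_\beta\})\cup\{(\beta,1),(\alpha_1,1)\}.\tag{5}$$

### The value of $d^*$

Suppose $t,t'$ belong to a lower bound structure of order $c$. Index their entries by types. There are two cases, and the determinant parity of Lemma 3 excludes both.

**Case 1: $t=x$.** Fix $j\in[r]$. Use the palette whose classes are the singletons $\{x_\tau\}$ for $\tau\ne j,\beta_1$, the pair $\{x_{\beta_1},(\alpha_0,1)\}$, and all remaining vertices. Then $t$ is rainbow. By Lemma 3, some nontrivial mix is rainbow. It is covered, so by Lemma 5(a) it lies in a cell.

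If this cell omitted $x_{\beta_1}$, its $\beta$-values would be $101$. Its only point of type $\alpha_0$ would then be $x_{\alpha_0}$, so it would miss the two-element class. Therefore the cell has the form (4). Its only point in the last class is some $(j,B_j)$, which must be an entry of $t'$.

In fact $t'_j=(j,B_j)$. If this point were at another index, replacing only that index would give a covered mix with two points of type $j$, which is impossible.

This holds for every $j\in[r]$. There are fewer than $r$ blocks, so $B_i=B_j$ for some $i\ne j$. By the definition of $R$, the mix replacing exactly $i$ and $j$ lies in no cell. This is a contradiction.

**Case 2: each $t_\tau$ is a witness for $x_\tau$.** Fix $j\in[r]$ and $\beta\in\{\beta_1,\beta_2\}$. Define a palette with classes indexed by types. A vertex nonadjacent to some $x_\tau$ with $\tau\ne j,\beta$ goes into the class of the first such $\tau$. The remaining vertices are cells containing $x\setminus\{x_j,x_\beta\}$. Put those containing $x_\beta$ into class $j$, and the others into class $\beta$.

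Again $t$ is rainbow, so some nontrivial mix is rainbow. Its common neighbor is a point. By the choice of classes, that point is outside $x\setminus\{x_j,x_\beta\}$.

The entry of this mix in class $j$ has the form (4). Such a cell meets the cell (5) exactly in $x\setminus\{x_j,x_\beta\}$. So the entry in class $\beta$ is not (5). It therefore omits exactly the two points $x_j,x_\beta$ of $x$. Each entry of $t$ omits only one point of $x$, so this cell is an entry of $t'$.

The $2r$ choices of $(j,\beta)$ thus give $2r$ distinct entries of $t'$. But $t'$ has only $r+5$ entries, and $r\ge9$. This is a contradiction.

Hence $d^*(H)=c-1$, which proves Theorem 2. ∎

## 7. What remains open

These results refute the conjecture, but they do not give the optimal exponent for every $H$. For the graphs of Theorem 2, our lower bound and [8] place it between $c-1/m$ and $c-2^{1-c}$. I also do not know whether a counterexample exists with $c^*(H)=3$.
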